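# Which algebras of differential operators come from a weight matrix?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differential operators having the orthogonal polynomials of a weight matrix $W$ as eigenfunctions form a $*$-algebra $\mathcal D(W)$. We determine the algebras that arise in this way, up to a finite dimensional discrepancy in general, and exactly when the center is an integrally closed domain other than $\mathbb C$. All the model algebras are realized by weights
$$W(t)=t^\alpha e^{-t}e^{At}t^Bt^{B^*}e^{A^*t},$$
with $A^2=0$ and $B$ diagonal. It follows that the compact Riemann surfaces occurring as spectral curves of weight matrices are exactly the real curves with a real point, so every genus occurs. It also follows that the smallest odd order in $\mathcal D(W)$, for irreducible $W$, can be any odd number, including one.

## 1. Introduction

Let $W$ be a weight matrix, that is, an $N\times N$ positive semidefinite matrix of measures on $\mathbb R$ with finite moments such that $\int p^*dW\,p>0$ for every nonzero $p\in\mathbb C^N[t]$. Let $(P_n)_n$ be its monic orthogonal polynomials. The right-hand side differential operators
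$$\ell=\sum_i D^iA_i(t),\qquad \ell(P_n)=\Gamma_nP_n\quad(n\ge0),$$
form an algebra $\mathcal D(W)$, which is closed under adjoints [10].

For a classical scalar weight, $\mathcal D(W)$ is a polynomial ring in one second order operator, and all scalar weights with a nontrivial algebra are now known [5]. Experiments showed that matrix weights give a much greater variety [6, 9]. In particular, among the weights
$$W(t)=t^\alpha e^{-t}e^{At}t^Bt^{B^*}e^{A^*t},\qquad t>0,\tag{1}$$
with $A$ nilpotent and $B$ diagonal, Durán and de la Iglesia [7] found the first examples that have operators of odd order and do not reduce to scalar weights. They computed dimensions and relations for the resulting algebras and conjectured generators.

We address the general question behind such computations: which algebras are of the form $\mathcal D(W)$? The answer uses the following notion.

Let $\mathcal A\neq0$ be a unital complex $*$-algebra which is free, with a finite basis $(e_i)$, over a central polynomial ring $\mathbb C[z]$, where $z^*=z$. Write $\operatorname{Tr}(a)\in\mathbb C[z]$ for the trace of left multiplication by $a$. We call $\mathcal A$ **definite** if
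$$H(z)=\big(\operatorname{Tr}(e_i^*e_j)\big)_{i,j}$$
is positive definite at $z=\tau$ for all large real $\tau$. Equivalently, $\mathcal A/(z-\tau)\mathcal A$ is a $C^*$-algebra for all large $\tau$.

For instance, every unital $*$-subalgebra of $\mathbb C^{k\times k}[s]$ containing $z=s^2I$ is definite. Indeed, for large $\tau$, evaluation at $\pm\sqrt\tau$ embeds the quotient in a sum of two matrix algebras. By Lemma 8 below there are no other examples.

**Theorem 1.** *For every definite algebra $\mathcal A$ there are a weight matrix $W$ of the form (1), with $A^2=0$ and $B$ real diagonal, and a $*$-isomorphism $\mathcal A\to\mathcal D(W)$. The image of $a\ne0$ has order $\deg\operatorname{Tr}(a^*a)$. The image of $z$ is a second order operator with leading coefficient $-tI$.*

**Theorem 2.** *Let $W$ be any weight matrix with $\dim\mathcal D(W)=\infty$. Then there is a $*$-homomorphism from $\mathcal D(W)$ to a definite algebra, with finite dimensional kernel and cokernel. If the center of $\mathcal D(W)$ is an integrally closed domain, then $\mathcal D(W)$ is itself definite.*

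Thus the family (1) accounts, up to finite dimension, for the algebras of all weight matrices. Moreover, a $*$-algebra whose center is an integrally closed domain other than $\mathbb C$ is some $\mathcal D(W)$ if and only if it is definite. For other centers, we do not determine which subalgebras of finite codimension occur.

By a *spectral curve* of $W$ we mean a one-dimensional irreducible component of the spectrum of the center of $\mathcal D(W)$. We call $W$ *irreducible* if no constant congruence makes it block diagonal.

**Corollary 3.** *A compact Riemann surface is the nonsingular model of a spectral curve of some weight matrix if and only if it has an antiholomorphic involution with a fixed point.*

*More precisely, let $X$ be a reduced irreducible complex projective curve, defined over $\mathbb R$, with a nonsingular real point. Removing finitely many suitable nonsingular real points from $X$ gives an affine curve whose coordinate ring is $\mathcal D(W)$ for an irreducible weight (1).*

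**Corollary 4.** *Let $p$ be a real polynomial of degree $m\geq1$ with positive leading coefficient. There is an irreducible weight (1) with*
$$\mathcal D(W)\cong\mathbb C[L,M]/(M^2-p(L)),$$
*where $L$ and $M$ are symmetric operators of orders $2$ and $m$. If $m$ is odd, it is the smallest odd order in $\mathcal D(W)$.*

The first complete descriptions of noncommutative algebras $\mathcal D(W)$ are due to Tirao [13] and Zurrián [16]. Casper [3] and Casper and Yakimov [4] showed that $\mathcal D(W)$ is finite over its center, which is affine of dimension at most one. Casper also proved that the center is rational for $N=2$. Casper and Yakimov classified the weights that have a second order operator with positive leading coefficient and a so-called full algebra. They also raised the prospect of realizing interesting polynomial identity algebras as $\mathcal D(W)$ [4, Section 1.2].

To our knowledge, all spectral curves of weight matrices found so far are rational, as are those of Wilson's rank one bispectral algebras [15]. The case $m=1$ of Corollary 4 answers a question stated as open by Tirao and Zurrián [14], namely whether an irreducible weight can have a first order operator.

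The construction closest to ours is that of Bono Parisi and Pacharoni [1]. They couple classical scalar weights with nonrational quotients by a factor $I+At$, and obtain a polynomial algebra in one operator. We take from them this coupling and the observation that it forces the conjugated operators to be diagonal. The new point is that coupling *blocks* of Laguerre weights imposes linear conditions rich enough to cut out any definite algebra. The use of polynomial identities in Theorem 2 follows [4].

Section 2 computes the algebra of a system of coupled Laguerre blocks. Theorem 1 is proved in Section 3. Theorem 2 is proved, independently, in Section 4. Section 5 contains the proofs of the corollaries and two explicit $4\times4$ weights, one with a first order operator and one with an elliptic spectral curve.

## 2. Differential operators for coupled Laguerre weights

In this section we reduce the computation of $\mathcal D(W)$, for certain weights (1), to linear algebra over $\mathbb C[z]$.

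We work with columns. Let $V=\mathbb C^N[t]$, with $\langle p,q\rangle=\int q^*dW\,p$. Write $V_{\le n}$ and $V_{<n}$ for the polynomials of degree at most $n$ and less than $n$. Let $V_n$ be the orthogonal complement of $V_{<n}$ in $V_{\le n}$. It is spanned by the columns of $P_n^*$.

A linear map $\ell$ on $V$ is a differential operator with polynomial coefficients of order at most $m$ exactly when $\operatorname{ad}_t^{m+1}\ell=0$. So its adjoint $\ell^*$, if it exists on $V$, is differential of the same order.

Send $\sum D^iA_i$ to the adjoint of $\sum A_i^*\partial^i$, where $\partial=d/dt$. This identifies $\mathcal D(W)$ with the $*$-algebra of differential operators preserving every $V_n$. Equivalently, $\ell\in\mathcal D(W)$ when $\ell^*$ exists and neither $\ell$ nor $\ell^*$ raises degrees. From now on $\Gamma_n(\ell)$ is the matrix by which $\ell$ acts on leading coefficients in $V_n$. It is a polynomial in $n$ and determines $\ell$.

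For a rational matrix function $X$ we write $X^*(x)=X(\bar x)^*$. We begin with one block,
$$\Delta_\gamma(t)=t^\gamma e^{-t}\operatorname{diag}(I,tI),\qquad\gamma>-1,$$
where the two identity matrices have the same size. Algebras of direct sums of classical weights are described in [2]; we include a proof in order to keep track of orders.

**Lemma 5.** *Put $x=n+\gamma+1$ and $h=\operatorname{diag}(I,xI)$. Then $\Gamma$ is a $*$-isomorphism of $\mathcal D(\Delta_\gamma)$ onto the algebra of matrix polynomials $X(x)$ for which $X^\dagger=h^{-1}X^*h$ is polynomial. The operator corresponding to $X\neq0$ has order $\deg\operatorname{tr}(X^\dagger X)$.*

*Proof.* By the formula for the norms of the monic Laguerre polynomials, the Gram matrix on $V_n$ is a scalar multiple of $h$. Hence $\Gamma(\ell^*)=\Gamma(\ell)^\dagger$.

Integration by parts shows that
$$\mathsf S_\gamma=\begin{pmatrix}0&t\partial+\gamma+1\\1-\partial&0\end{pmatrix}$$
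is symmetric. It does not raise degrees, and its eigenvalue is $S=\left(\begin{smallmatrix}0&x\\1&0\end{smallmatrix}\right)$, with $S^2=xI$.

The matrix $X^\dagger$ is polynomial exactly when $x$ divides the upper right block of $X$. In that case $X=\sum_{i\le m}C_iS^i$, with constant block diagonal matrices $C_i$ and $C_m\ne0$. This is the eigenvalue of $\sum C_i\mathsf S_\gamma^i$. That operator has order $m$, because the leading coefficient of $\mathsf S_\gamma$ is nonsingular. The leading term of $\operatorname{tr}(X^\dagger X)$ is $\operatorname{tr}(C_m^*C_m)x^m$. □

The next lemma is a version of an observation in [1, Section 3].

**Lemma 6.** *Let $d,d'$ be scalar differential operators with polynomial coefficients, and let $\gamma,\gamma'>-1$ with $\gamma-\gamma'\notin\mathbb Z$. If*
$$\int_0^\infty (dp)\,\bar q\,t^\gamma e^{-t}dt=\int_0^\infty p\,\overline{d'q}\,t^{\gamma'}e^{-t}dt$$
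*for all polynomials $p,q$, then $d=d'=0$.*

*Proof.* Fix $q$ and take $p=t^m$ with $m$ large. Each side is a rational function of $m$ times the $m$-th moment of its weight. The quotient of these moments is asymptotic to $m^{\gamma-\gamma'}$, so both rational functions vanish. If $d'q=\sum c_jt^j$, the second one is $\sum\bar c_j(m+\gamma'+1)_j$, a combination of polynomials in $m$ of distinct degrees. Hence $d'q=0$. Thus $d'=0$, and then $d=0$. □

Let $E$ be a finite dimensional complex space. A **Laguerre form with root $\beta\in\mathbb R$** is a $\mathbb C[z]$-sesquilinear form on $E[z]$ whose Gram matrix, in some basis of $E$, is $\operatorname{diag}(I,(z-\beta)I)$, with two blocks of equal size.

Suppose we are given a space $E_0$, subspaces $E_1,\dots,E_r$, and Laguerre forms $h_j$ on $E_j[z]$, $0\le j\le r$. Assume that their roots $\beta_j$ are pairwise incongruent modulo $\mathbb Z$. Let $\mathcal S$ be the $*$-algebra of those $X\in\operatorname{End}(E_0)[z]$ for which there is $X^\dagger\in\operatorname{End}(E_0)[z]$ such that, for every $j$,
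$$X\text{ and }X^\dagger\text{ preserve }E_j[z],\qquad h_j(Xf,g)=h_j(f,X^\dagger g)\quad(f,g\in E_j[z]).\tag{2}$$

In each $E_j$ fix a basis as in the definition, and let $\iota_j$ be the matrix of the inclusion $E_j\to E_0$. Choose $\kappa$ so large that
$$\alpha_0=\kappa-\beta_0-1,\qquad \alpha_j=\kappa-\beta_j\quad(j\ge1)$$
all exceed $-1$. On the external direct sum $E_0\oplus\dots\oplus E_r$ define
$$\Delta=\bigoplus_{j=0}^r\Delta_{\alpha_j},\qquad A^*=\begin{pmatrix}0&(\iota_1\ \cdots\ \iota_r)\\0&0\end{pmatrix},\qquad W=e^{At}\Delta e^{A^*t}.\tag{3}$$
This weight has the form (1), with $A^2=0$ and $B$ real diagonal.

**Proposition 7.** *For the weight (3), $\mathcal D(W)$ is $*$-isomorphic to $\mathcal S$. The operator corresponding to $X\neq0$ has order $\deg\operatorname{tr}(X^\dagger X)$. The one corresponding to $zI$ has leading term $-t\partial^2$.*

*Proof.* Multiplication by $T=I+tA^*$ is an isometry from the polynomials with weight $W$ onto those with weight $\Delta$. If $\ell\in\mathcal D(W)$, then $T\ell T^{-1}$ and $T\ell^*T^{-1}$ are mutually adjoint for $\Delta$. By Lemma 6 they are block diagonal, say $\bigoplus\ell_j$ and $\bigoplus\ell_j^*$.

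The operator $T^{-1}(\bigoplus\ell_j)T$ has diagonal blocks $\ell_j$. Its only other blocks are
$$\ell_0\,t\iota_j-t\iota_j\,\ell_j,\qquad j\ge1.$$
So it does not raise degrees if and only if no $\ell_j$ raises degrees and
$$\Gamma_{n+1}(\ell_0)\iota_j=\iota_j\Gamma_n(\ell_j),\qquad j\ge1.\tag{4}$$
Therefore $\mathcal D(W)$ corresponds to the tuples $\ell_j\in\mathcal D(\Delta_{\alpha_j})$ such that both $(\ell_j)$ and $(\ell_j^*)$ satisfy (4).

Put $z=n+\kappa+1$, $X=\Gamma_{n+1}(\ell_0)$ and $X_j=\Gamma_n(\ell_j)$ for $j\ge1$. In block $j$ the variable $x$ of Lemma 5 becomes $z-\beta_j$, also for $j=0$. By that lemma, the conditions on the tuple are exactly (2).

The order of $\ell$ is the largest order of an $\ell_j$. For large real $z$, the eigenvalues of $X^\dagger X$ are nonnegative and include those of $X_j^\dagger X_j$. So the largest order is $\deg\operatorname{tr}(X^\dagger X)$. Finally, $X=zI$ corresponds to $\ell_j=\mathsf S_{\alpha_j}^2+\beta_j$, whose leading term is $-t\partial^2$. □

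## 3. A weight matrix for each definite algebra

We now show that every definite algebra is one of the algebras $\mathcal S$. We first describe it by intertwining relations with rational unitary matrices. We then split those matrices into factors of degree one, and express each factor by a Laguerre form.

Let $\mathcal A$ be definite of rank $k$. After subtracting a real constant from $z$, we may assume that $H(\tau)>0$ for all $\tau\ge0$. Put $z=s^2$.

We use the matrix Fejér–Riesz theorem [8]: a matrix polynomial that is positive definite on $\mathbb R$ equals $U^*U$, where $U$ is a square matrix polynomial, nonsingular in the closed upper half-plane. Factor $H(s^2)=U^*(s)U(s)$ in this way.

Let $L_a(z)$ and $R_a(z)$ be the matrices of left and right multiplication by $a$. By a *polynomial representation* we mean a $*$-homomorphism $\mathcal A\to\mathbb C^{k\times k}[s]$.

**Lemma 8.** *The map $\pi(a)=U(s)L_a(s^2)U(s)^{-1}$ is a faithful polynomial representation. There are rational matrices $\Theta_0,\dots,\Theta_e$, unitary on $\mathbb R$, such that a matrix polynomial $X$ belongs to $\pi(\mathcal A)$ if and only if*
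$$\Theta_0(s)X(s)=X(-s)\Theta_0(s),\qquad \Theta_iX=X\Theta_i\quad(1\le i\le e).\tag{5}$$

*Proof.* Since $\operatorname{Tr}$ is a trace, $HL_{a^*}=L_a^*H$ and $HR_{a^*}=R_a^*H$. In particular $\pi(a^*)=\pi(a)^*$. The matrix $\pi(a)$ has no poles in the closed upper half-plane. Since it equals $\pi(a^*)^*$, it has none in the lower half-plane either. So it is polynomial, and $\pi$ is clearly faithful.

Let $\Theta_0=U(-s)U(s)^{-1}$, which is unitary because $H(s^2)$ is even. Choose self-adjoint elements $b_1,\dots,b_e$ spanning $\mathcal A$ over $\mathbb C[z]$. The matrices $Y_j=UR_{b_j}U^{-1}$ are Hermitian on $\mathbb R$. Let $\Theta_j=(Y_j-\mathrm i)(Y_j+\mathrm i)^{-1}$.

The relations (5) say that $U^{-1}XU$ is even and commutes with all right multiplications. They hold for $X\in\pi(\mathcal A)$.

Conversely, let a polynomial $X$ satisfy (5). Then $U^{-1}XU$ has no poles in the closed upper half-plane. Being even, it has no poles at all, so it is a polynomial in $z$. It commutes with right multiplications, and therefore equals some $L_a$. □

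Call a matrix polynomial $G$ of degree one **elementary** if $G^*G=(s-w)(s-\bar w)I$ for some $w\notin\mathbb R$. The next lemma is the Blaschke–Potapov factorization [12], carried out so as to respect the action of $\mathcal A$.

**Lemma 9.** *Let $\pi',\pi''$ be polynomial representations. Let $\Theta$ be rational and unitary on $\mathbb R$, with $\Theta\pi'=\pi''\Theta$. Then $\Theta$ is a scalar rational function times a product $G_m\cdots G_1$ of $m\ge2$ elementary matrices, such that every*
$$(G_i\cdots G_1)\,\pi'\,(G_i\cdots G_1)^{-1}$$
*is a polynomial representation.*

*Proof.* The matrix $\Theta$ has no real poles. Clearing denominators gives a polynomial $F$ with $F\pi'=\pi''F$ and $F^*F=gI$, where $g>0$ on $\mathbb R$.

Suppose that $\det F(w)=0$ with $\operatorname{Im}w>0$. Let $P$ be the orthogonal projection onto $\ker F(w)$, let $P^\perp=I-P$, and put
$$G=(s-w)P+(s-\bar w)P^\perp .$$
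The space $\ker F(w)$ is invariant under every $\pi'(a)(w)$. So $P^\perp\pi'(a)P$ vanishes at $w$. Applying this to $a^*$, we see that $P\pi'(a)P^\perp$ vanishes at $\bar w$. Hence $G\pi'(a)G^{-1}$ is polynomial. This conjugation respects the involution, since $G^*G$ is scalar.

The matrix $F_1=(s-\bar w)FG^{-1}$ is polynomial, satisfies $F_1^*F_1=gI$, and intertwines $G\pi'G^{-1}$ with $\pi''$. Its determinant has fewer zeros in the upper half-plane, counted with multiplicity. Repeating the step, we reach a matrix $F'$ that is nonsingular in the closed upper half-plane.

Write $g=q^*q$, where $q$ has no zeros in that half-plane. Then $C=F'/q$ and $C^{-1}$ have no poles there. Since $C=(C^{-1})^*$, the matrix $C$ has no poles at all. It is bounded on $\mathbb R$, so it is a constant unitary matrix. Finish the product with the elementary factors $(s-\mathrm i)I$ and $(s-\mathrm i)C$. □

Regard $\mathbb C^d[s]$ as $E[z]$, where $E=\mathbb C^d\oplus s\,\mathbb C^d$. For a Hermitian pencil $Q=Q_0+sQ_1$, define
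$$h_Q(f,g)=\frac{(g^*Qf)(s)-(g^*Qf)(-s)}{2s}\in\mathbb C[z].$$
Its Gram matrix on $E$ is $\left(\begin{smallmatrix}Q_1&Q_0\\Q_0&zQ_1\end{smallmatrix}\right)$. In particular $h_I$ is nondegenerate.

**Lemma 10.** *If $Q_1>0$ and all zeros of $\det Q$ satisfy $s^2=\beta$, then $h_Q$ is a Laguerre form with root $\beta$.*

*Proof.* The matrix $Q_1^{-1}Q_0$ is diagonalizable, so its square is $\beta I$. A constant congruence takes the Gram matrix to
$$\operatorname{diag}(Q_1,\ zQ_1-Q_0Q_1^{-1}Q_0)=\operatorname{diag}(Q_1,\ (z-\beta)Q_1).$$
A second one replaces $Q_1$ by $I$. □

We apply the lemma to two pencils. The first is $(s+c)I$, with $c$ real and root $c^2$. The second is attached to an elementary matrix $G$:
$$Q_G=\begin{pmatrix}(\lambda s+\mu)I&G^*\\G&(\lambda s+\mu)I\end{pmatrix},\qquad\lambda>1,\quad\mu=-\frac{\operatorname{Re}w}{\lambda}.$$
Its coefficient of $s$ is positive definite, since that of $G$ is unitary. Moreover
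$$\det Q_G=\big((\lambda^2-1)s^2+\mu^2-|w|^2\big)^k .$$
The root is thus $(|w|^2-\mu^2)/(\lambda^2-1)$, which takes every positive value as $\lambda$ varies.

*Proof of Theorem 1.* Put $\pi_0=\pi$ and $\pi_1(a)(s)=\pi(a)(-s)$. Applied to $\Theta_0$, Lemma 9 gives a chain of representations from $\pi_0$ to $\pi_1$. Applied to each other $\Theta_i$, it gives a closed chain at $\pi_0$. Give a new index to every intermediate representation.

We obtain polynomial representations $\pi_0,\dots,\pi_m$ and a finite set of edges $(i,j,G)$, with $i\ne j$, $G$ elementary and $G\pi_i=\pi_jG$. By Lemma 8, the tuples $(\pi_i(a))_i$ are exactly the tuples of matrix polynomials satisfying
$$GX_i=X_jG\ \text{ for every edge},\qquad X_1(s)=X_0(-s).\tag{6}$$

Let $M_i=\mathbb C^k[s]$. Take $E_0[z]=\bigoplus_iM_i$ with the form $h_{sI}$, and take the following submodules and forms.

1. Each $M_i$, with the form $h_{(s+c_i)I}$, where $c_i\ne0$.
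2. For each edge $(i,j,G)$, the module $M_i\oplus M_j$, with the form $h_{Q_G}$.
3. The module $\{(f(s),f(-s))\}\subset M_0\oplus M_1$, with the form $h_{(s+c)I}$ applied to the first component.

Each submodule is generated over $\mathbb C[z]$ by a subspace of $E_0$. All the forms are Laguerre forms, and we choose the free parameters so that the roots are pairwise incongruent modulo $\mathbb Z$.

Let $X\in\mathcal S$. It preserves each $M_i$. On $M_i$ it is adjoint to $X^\dagger$ for both $h_{sI}$ and $h_{(s+c_i)I}$, and hence for $h_I$. Therefore
$$h_I(sXf,g)=h_{sI}(Xf,g)=h_{sI}(f,X^\dagger g)=h_I(sf,X^\dagger g)=h_I(Xsf,g).$$
So $X$ commutes with $s$. This means that $X=\bigoplus X_i(s)$ with matrix polynomials $X_i$, and $X^\dagger=\bigoplus X_i^*$.

For a submodule of the second kind, (2) now says that $\operatorname{diag}(X_i,X_j)$ commutes with $Q_G$. This gives $GX_i=X_jG$. Invariance of the third submodule gives $X_1(s)=X_0(-s)$. Thus (6) holds.

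Conversely, $X=\bigoplus\pi_i(a)$ satisfies (2), as one sees from (6) for $a$ and for $a^*$. Hence $\mathcal S\cong\mathcal A$ as $*$-algebras, and $z$ corresponds to $zI$.

Each $\pi_i(a)$ is similar over $\mathbb C(s)$ to $L_a(s^2)$. Taking the trace over $\mathbb C[z]$ therefore gives $\operatorname{tr}(X^\dagger X)=2(m+1)\operatorname{Tr}(a^*a)$. Proposition 7 completes the proof. □

## 4. The algebra associated with an arbitrary weight matrix

This section proves Theorem 2. The main task is to find the central element $z$, which in general does not belong to $\mathcal D(W)$. We construct it from a symmetric operator and the three-term recurrence relation.

Let $\Omega$ be the field of germs at $+\infty$ of complex valued algebraic functions of a real variable $n$. It is an algebraic closure of $\mathbb C(n)$, stable under shifts and complex conjugation. A nonzero germ has no large zeros. Automorphisms of $\Omega$ are understood to fix $\mathbb C$. The phrase "for large $n$" refers to integers beyond a bound that may depend on the operators involved.

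Let $\mathcal R$ be a unital $*$-algebra of operators on $V$. Suppose that subspaces $\mathcal U(n)\subset V$ of a fixed dimension $d$ are given, with bases. Suppose also that, for large $n$, each $c\in\mathcal R$ preserves $\mathcal U(n)$ and acts there by the value at $n$ of a matrix over $\Omega$. This defines a representation on $\Omega^d$.

A composition series of this representation specializes to a flag in $\mathcal U(n)$. For large $n$ the flag is preserved by both $c$ and $c^*$. Successive orthogonal complements therefore give
$$\mathcal U(n)=\bigoplus_\rho\mathcal U_\rho(n),$$
where $\rho$ runs over the composition factors and $c$ acts on $\mathcal U_\rho(n)$ by $\rho(c)(n)$ for large $n$. We call these $\rho$ the *constituents*.

We use two theorems on rings with a polynomial identity [11, Theorems 13.6.4 and 13.6.5]. By Rowen's theorem, every nonzero ideal of such a ring, if the ring is semiprime, contains a nonzero central element. By Posner's theorem, if the ring is prime, inverting its nonzero central elements gives a finite dimensional central simple algebra over the fraction field of the center.

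By Burnside's theorem, $\rho(\mathcal R)$ spans a full matrix algebra over $\Omega$. So it is prime, and its center $Z_\rho\subset\Omega$ consists of scalars. Let $K_\rho$ be the fraction field of $Z_\rho$. Then $\mathcal Q_\rho=K_\rho\,\rho(\mathcal R)$ is central simple over $K_\rho$, and its reduced trace is the matrix trace.

Call $\rho$ *infinite* if $\dim_{\mathbb C}\rho(\mathcal R)=\infty$, or equivalently $Z_\rho\ne\mathbb C$. Given a finite family of constituents, let $J_\rho$ be the intersection of those of their kernels that differ from $\ker\rho$, with $J_\rho=\mathcal R$ if there are none.

**Lemma 11.** *(a) There is a nonzero $u\in Z_\rho$ with $u\operatorname{tr}\rho(\mathcal R)\subset Z_\rho$.*

*(b) If $\rho$ is infinite, then $Z_\rho\cap\rho(J_\rho)$ is a nonzero ideal of $Z_\rho$.*

*Proof.* (a) Every $K_\rho$-linear endomorphism of $\mathcal Q_\rho$ has the form $y\mapsto\sum a_iyb_i$. Apply this to $y\mapsto\operatorname{tr}(y)I$ and clear denominators.

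(b) By primeness and Rowen's theorem, it is enough to exclude $\ker\rho'\subsetneq\ker\rho$. In that case there is $c\in\ker\rho$ for which $\rho'(c)$ is a nonzero scalar. Take $a$ for which $\rho(a)$ is a nonconstant scalar.

Since $\Omega$ has transcendence degree one, some nonzero $F\in\mathbb C[x,y]$ satisfies $F(\rho'(c),\rho'(a))=0$. Dividing by a power of $x$, we may assume $F(0,y)\ne0$. Then $\sum F_{ij}c^ia^j\in\ker\rho'\subset\ker\rho$. This gives $F(0,\rho(a))=0$, a contradiction. □

**Proposition 12.** *Let $\ell\in\mathcal D(W)$ be symmetric. Suppose that the distinct nonzero eigenvalues $\lambda_1,\dots,\lambda_r\in\Omega$ of $\Gamma(\ell)$ are all nonconstant, and let $V_{n,i}$ be the $\lambda_i(n)$-eigenspace of $\ell$ in $V_n$.*

*Then there are polynomials $z_i\in\mathbb C[n]$ of degree one or two, and nonzero $u_i\in\Omega$, with the following property. For every polynomial $h$, some operator in $\mathcal D(W)$ acts on each $V_{n,i}$, for large $n$, as the scalar $u_i(n)h(z_i(n))$.*

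*Proof.* Consider the algebra generated by $\ell$ and $t$, and let $\mathcal C$ be the commutant of $\ell$ in it. This is a $*$-algebra of differential operators. By the three-term recurrence relation, each $c\in\mathcal C$ has a finite bandwidth $w$, meaning that $cV_n\subset\bigoplus_{|k|\le w}V_{n+k}$ for all $n$.

*Step 1: representations of $\mathcal C$.* Let $\Xi=\{\lambda_i(\cdot+k):1\le i\le r,\ k\in\mathbb Z\}$. For $\xi\in\Xi$ put
$$V_\xi(n)=\bigoplus_{(i,k):\ \lambda_i(\cdot+k)=\xi}V_{n+k,i}.$$
A nonconstant algebraic function is not periodic, so only finitely many $k$ occur, say $|k|\le R$. For fixed $a,b\ge R$ and large $n$, the space $V_\xi(n)$ is the whole $\xi(n)$-eigenspace of $\ell$ in
$$V_{n-a}\oplus\dots\oplus V_{n+b}\cong V_{\le n+b}/V_{<n-a}.\tag{7}$$
Hence each $c\in\mathcal C$ preserves $V_\xi(n)$ for large $n$.

In the monomial basis of the quotient (7), the matrix of $\ell$ is polynomial in $n$. A basis of the kernel of $\ell-\xi$ over $\mathbb C(n,\xi)$ therefore specializes to a basis of $V_\xi(n)$.

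The natural maps between the quotients (7) have constant matrices. So the bases obtained for different $a,b$ differ by matrices over $\mathbb C(n,\xi)$. An operator $c$ of bandwidth $w$ maps the quotient with $(a,b)=(R+w,R)$ to the one with $(a,b)=(R,R+w)$, by a matrix polynomial in $n$. It follows that $\mathcal C$ acts on $V_\xi(n)$ by matrices over $\mathbb C(n,\xi)$.

In the rest of this proof, $\rho$ runs over the constituents of these representations for $\xi\in\{\lambda_1,\dots,\lambda_r\}$. We have $\rho(\ell)=\xi I$, so all are infinite. All are defined over one finite Galois extension $\mathbb L$ of $\mathbb C(n)$.

*Step 2: the traces record the eigenvalues reached by powers of $t$.* Fix $m\ge0$. Consider the pairs $(x,y)$ of eigenvalues of $\ell$ on $V_{n'}$ and $V_n$, for all $n,n'\ge0$ with $|n-n'|\le2m$. They lie on a plane algebraic curve. Remove all factors $x-y$ from its equation. We obtain a polynomial $\Phi=\sum\Phi_{ab}x^ay^b$ which vanishes on those pairs with $x\ne y$, and for which $\phi(x)=\Phi(x,x)$ is not zero.

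For $j\ge1$ put
$$c_j=\sum_{a,b}\Phi_{ab}\,\ell^a\,t^m\ell^jt^m\,\ell^b .$$
If $v\in V_n$ and $v'\in V_{n'}$ have eigenvalues $y$ and $x$, then
$$\langle c_jv,v'\rangle=\Phi(x,y)\langle\ell^jt^mv,t^mv'\rangle .$$
This vanishes for $x\ne y$, so $c_j\in\mathcal C$.

Let $w_\eta(n)$ be the squared Hilbert–Schmidt norm of the component of $t^m$ from $\mathcal U_\rho(n)$ to $V_\eta(n)$. Only finitely many $\eta\in\Xi$ can contribute, and
$$\operatorname{tr}\rho(c_j)=\phi(\xi)\sum_\eta w_\eta\,\eta^j,\qquad j\ge1.\tag{8}$$
Inverting a Vandermonde matrix shows that each $w_\eta$ agrees, for large $n$, with an element of $\Omega$. So (8) holds in $\Omega$.

Let $\Xi(\rho)$ be the set of $\eta$ such that $w_\eta\ne0$ for some $m$. Distinct geometric sequences are linearly independent. Hence, for an automorphism $\sigma$ of $\Omega$ and constituents $\rho,\rho'$ belonging to $\xi,\xi'$,
$$\sigma\circ\operatorname{tr}\rho=\operatorname{tr}\rho'\quad\Longrightarrow\quad\sigma\xi=\xi',\quad\sigma\,\Xi(\rho)=\Xi(\rho').\tag{9}$$

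The set $\Xi(\rho)$ is infinite. Otherwise there would be $R'$ such that, for each $m$ and large $n$, we had $\deg(\ell t^mv)\le n+R'$ for all $v\in\mathcal U_\rho(n)$. Now $t^{-m}\ell t^mv$ is a polynomial in $m$, of degree at most $e=\operatorname{ord}\ell$, whose coefficients are Laurent polynomials in $t$. Its value $\xi(n)v$ at $m=0$ is a linear combination of its values at $m=M,\dots,M+e$. This gives $\deg v\le n+R'-M$. For $M>R+R'$ and $v\ne0$, that contradicts $\deg v\ge n-R$.

*Step 3: such automorphisms are affine in $n$.* Let $\mathcal G$ be the group of automorphisms with $\sigma n=an+b$, where $a\in\mathbb Q\setminus\{0\}$ and $b\in\mathbb C$. We claim that every $\sigma$ satisfying the hypothesis of (9) belongs to $\mathcal G$.

Let $\chi(n,u)$ be the characteristic polynomial of $\Gamma_n(\ell)$, with the factors $u$ removed. It has no constant root, so
$$P(x,y)=\operatorname{Res}_u\big(\chi(x,u),\chi(y,u)\big)\ne0 .$$
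If $\eta=\lambda_i(\cdot+k)\in\Xi(\rho)$, then $\sigma\eta=\lambda_{i'}(\cdot+k')$ for some $i',k'$. Thus $\sigma\eta$ is a common root of $\chi(\sigma n+k,u)$ and $\chi(n+k',u)$, and $P(\sigma n+k,n+k')=0$.

Let $g\in\mathbb C[x,y]$ be irreducible with $g(\sigma n,n)=0$. Since $\Xi(\rho)$ is infinite, $g(x-k,y-k')$ divides $P$ for infinitely many pairs $(k,k')\in\mathbb Z^2$. Two of these translates are proportional. So the irreducible curve $g=0$ is invariant under a nonzero integer translation, and is a line with a rational direction. It is neither horizontal nor vertical, because $n$ and $\sigma n$ are nonconstant. The claim follows.

*Step 4: the polynomials $z_i$.* Choose a representative $\zeta$ of each $\mathcal G$-orbit in $\Omega\setminus\mathbb C$. Its stabilizer acts on $n$ through a finite group, because $n$ is algebraic over $\mathbb C(\zeta)$. A finite group of affine maps with rational slopes is trivial or generated by one reflection. So the stabilizer fixes a polynomial $z_\zeta\in\mathbb C[n]$ of degree one or two. Extend the definition by
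$$z_{\sigma\zeta}=\sigma z_\zeta\qquad(\sigma\in\mathcal G),$$
and put $z_i=z_{\lambda_i}$.

An automorphism fixing $K_\rho$ pointwise fixes $\operatorname{tr}\rho$ and $\xi$. By Step 3 it lies in $\mathcal G$, so it fixes $z_\xi$. Since $\Omega$ is an algebraic closure of $K_\rho$, we conclude that $z_\xi\in K_\rho$.

Suppose next that $\ker\rho=\ker\rho'$. The induced isomorphism $\mathcal Q_\rho\to\mathcal Q_{\rho'}$ preserves reduced traces. Its restriction to $K_\rho$ thus extends to an automorphism $\sigma$ as in (9), and $\sigma z_\xi=z_{\xi'}$ by Step 3. Consequently, for every polynomial $h$,
$$\ker\rho=\ker\rho',\quad\rho(c)=h(z_\xi)I\quad\Longrightarrow\quad\rho'(c)=h(z_{\xi'})I.\tag{10}$$

*Step 5: $n$ is integral over $Z_\rho$.* Otherwise there is a valuation $\nu:\Omega^\times\to\mathbb Q$, nonnegative on $Z_\rho$, with $\nu(n)<0$.

Let $\mathbb L_k$ be the splitting field of $\chi(n+k,u)$ over $\mathbb C(n)$. Its finite branch points are those of $\mathbb L_0$, translated by $-k$. For large $|k|$ they avoid those of $\mathbb L$. Then $\mathbb L\cap\mathbb L_k$ is unramified over the affine line, and so equals $\mathbb C(n)$.

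Choose $\eta=\lambda_i(\cdot+k)\in\Xi(\rho)$ with $|k|$ this large. Every conjugate of $\eta$ over $\mathbb C(n)$ is then $\sigma\eta$ for some $\sigma$ fixing $\mathbb L$ pointwise. By (9), all these conjugates lie in $\Xi(\rho)$. Their elementary symmetric functions belong to $\mathbb C[n]$ and are not all constant. So some conjugate $\eta'$ has $\nu(\eta')<0$.

Fix $m$ with $w_{\eta'}\ne0$, and let $e$ be the number of terms in (8). Then $w_{\eta'}\eta'^{\,j}$ is a linear combination of $\operatorname{tr}\rho(c_{j+1}),\dots,\operatorname{tr}\rho(c_{j+e})$, with coefficients independent of $j$. By Lemma 11(a), the valuations of these traces are bounded below. But $\nu(w_{\eta'}\eta'^{\,j})\to-\infty$, a contradiction.

*Step 6: return to $\mathcal D(W)$.* By Steps 4 and 5, $Z_\rho[z_\xi]$ is a finite $Z_\rho$-submodule of $K_\rho$. Clearing denominators and using Lemma 11(b), we see that $\rho(J_\rho)$ contains a nonzero ideal of $Z_\rho[z_\xi]$. Every element of this ideal is algebraic over $\mathbb C(z_\xi)$, so the ideal contains a nonzero polynomial in $z_\xi$. We can therefore choose one nonconstant polynomial $q$ such that
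$$q(z_\xi)\,\mathbb C[z_\xi]\subset\rho(J_\rho)\quad\text{for all }\rho .$$

Add suitable elements of the ideals $J_\rho$, one for each distinct kernel. By (10), we obtain $b_j\in\mathcal C$, for $0\le j<\deg q$, with $\rho(b_j)=q(z_\xi)z_\xi^jI$ for every $\rho$.

Choose $n_0$ such that, for $n\ge n_0$, the space $V_n$ is the sum of $V_n\cap\ker\ell$ and the $V_{n,i}$, and each $b_j$ acts on $V_{n,i}$ as $q(z_i(n))z_i(n)^j$. Let $f\ne0$ be a polynomial vanishing at $0$ and at the eigenvalues of $\ell$ on $V_{<n_0}$.

The differential operators $b_0^a\,b_j\,f(\ell)$, $a\ge0$, preserve every $V_n$. Hence they belong to $\mathcal D(W)$. The polynomials $q(x)^ax^j$ span $\mathbb C[x]$, so the proposition holds with $u_i=f(\lambda_i)q(z_i)$. □

*Proof of Theorem 2.* Write $\mathcal D=\mathcal D(W)$. Now $\rho$ runs over the constituents of the representation $\Gamma$ of $\mathcal D$ on $\mathcal U(n)=V_n$. Their kernels intersect in zero, since a polynomial $\Gamma_n(\ell)$ that vanishes for large $n$ is zero. In particular, some $\rho$ is infinite. Also, an element $c\in J_\rho$ with $\rho(c)$ scalar is central in $\mathcal D$, since its commutators lie in every kernel.

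Fix an infinite $\rho$. By Lemma 11(b) there is a central $c$ with $\rho(c)$ nonconstant. Replacing it by its real or imaginary part, we may take it symmetric. Apply to it a nonconstant real polynomial that vanishes at the constant eigenvalues of $\Gamma(c)$. We get an operator $\ell$ as in Proposition 12, with $\rho(\ell)=\lambda_iI$ for some $i$. Then $\mathcal U_\rho(n)\subset V_{n,i}$ for large $n$, and so
$$u_i\,\mathbb C[z_i]\subset Z_\rho .\tag{11}$$

Thus $z_i\in K_\rho$. It follows that $K_\rho\cap\mathbb C(n)=\mathbb C(z)$, where $z=n$ or $z=(n+\gamma)^2$. The field $K_\rho$ is stable under conjugation, because $\operatorname{tr}\rho(a^*)=\overline{\operatorname{tr}\rho(a)}$. Hence $\gamma$ is real. Put
$$\mathcal A_\rho=\mathbb C[z]\,\rho(\mathcal D)\subset\mathcal Q_\rho .$$
Taking adjoints on $\mathcal U_\rho(n)$ makes this a $*$-algebra, with $z^*=z$.

The module $\mathbb C[n]\rho(\mathcal D)$ is a quotient of $\mathbb C[n]\Gamma(\mathcal D)\subset\mathbb C^{N\times N}[n]$. It is therefore finitely generated over $\mathbb C[n]$, and hence over $\mathbb C[z]$. Its submodule $\mathcal A_\rho$ is torsion free, so it is free of finite rank. The ring $\mathbb C(z)Z_\rho$ is a finite dimensional domain over $\mathbb C(z)$, hence equals $K_\rho$. Thus $\mathbb C(z)\mathcal A_\rho=\mathcal Q_\rho$.

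We check that $\mathcal A_\rho$ is definite. If $d$ is the dimension of $\rho$, then
$$\operatorname{Tr}(a)=d\sum_\sigma\sigma(\operatorname{tr}a),$$
where $\sigma$ runs over the $\mathbb C(z)$-embeddings of $K_\rho$ in $\Omega$. The extension $\mathbb C(n)/\mathbb C(z)$ is Galois and meets $K_\rho$ in $\mathbb C(z)$. So each $\sigma$ extends to an automorphism of $\Omega$ fixing $n$. Since $\Gamma$ is defined over $\mathbb C(n)$, the representation $\sigma\rho$ is again equivalent to a constituent.

Therefore, for large $n$, $H(z(n))$ is a sum of Gram matrices for Hilbert–Schmidt inner products, and is positive semidefinite. Also $\det H\ne0$, because $\mathcal Q_\rho$ is simple and the characteristic is zero. The signature of $H(\tau)$ is constant for large real $\tau$, so $H(\tau)>0$ there.

Next, $\mathcal A_\rho$ is finitely generated over $\mathbb C[z_i]$. Take a common denominator in $Z_\rho$ for a set of generators. Multiply it by $u_i$ and by a nonzero element of $Z_\rho\cap\rho(J_\rho)$. By (11), the product $u\neq0$ satisfies $u\mathcal A_\rho\subset\rho(J_\rho)$. Multiplication by $u$ is an injective endomorphism of a free $\mathbb C[z]$-module of finite rank. Hence $\rho(J_\rho)$ has finite codimension in $\mathcal A_\rho$.

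Choose one infinite $\rho$ for each distinct kernel, and let $\mathcal A=\bigoplus\mathcal A_\rho$. This is a definite algebra. The image of $\mathcal D\to\mathcal A$ contains $\bigoplus\rho(J_\rho)$, so it has finite codimension. The kernel embeds in the sum of the algebras $\rho(\mathcal D)$ with $\rho$ not infinite, so it is finite dimensional.

Finally, suppose that the center of $\mathcal D$ is an integrally closed domain, and let $\rho$ be infinite. The ideal $J_\rho$ contains a nonzero central element and annihilates $\ker\rho$. The algebra $\mathcal D$ is semiprime, so a nonzero $\ker\rho$ would also contain a nonzero central element. Hence $\rho$ is faithful.

The subring $\mathbb C[z]\cap Z_\rho$ has finite codimension in $\mathbb C[z]$, so $z\in K_\rho$ is integral over $Z_\rho$. Therefore $z\in Z_\rho$ and $\mathcal D\cong\mathcal A_\rho$. □

## 5. Spectral curves and operators of odd order

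We now derive the corollaries and give two examples. If $W$ is reducible, the projection onto a block is a nontrivial idempotent of order zero in $\mathcal D(W)$. So $W$ is irreducible whenever $\mathcal D(W)$ is a domain, or has only scalar operators of order zero.

*Proof of Corollary 3.* Keep the notation of the last proof. The center of $\mathcal D(W)$ embeds in $\bigoplus Z_\rho$. For infinite $\rho$, its image in $Z_\rho$ contains a nonzero ideal. So the function field of a spectral curve is some $K_\rho$, which is also the fraction field of the center of $\mathcal A_\rho$.

The involution gives this center a real structure. For large $\tau$, its quotient by $z-\tau$ embeds in the $C^*$-algebra $\mathcal A_\rho/(z-\tau)\mathcal A_\rho$. Hence the fiber over $\tau$ consists of real points. The curve thus has infinitely many real points, and some of them are nonsingular.

Conversely, let $X$ be as in the statement, with arithmetic genus $g$. It has infinitely many nonsingular real points; choose $2g+1$ of them. By the Riemann–Roch theorem, there is a real rational function $z$ with simple poles at these points which is regular on their complement $C$. The ring $\mathbb C[C]$ is free of rank $2g+1$ over $\mathbb C[z]$.

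For large real $\tau$, the equation $z=\tau$ has one simple real solution near each pole, and these exhaust the fiber. So $\mathbb C[C]$ is definite, and Theorem 1 applies. □

*Proof of Corollary 4.* Take $\mathcal A=\mathbb C[z,y]/(y^2-p(z))$, with $y^*=y$. In the basis $1,y$ we have $H=\operatorname{diag}(2,2p)$, so $\mathcal A$ is definite. By Theorem 1, the element $f(z)+g(z)y$ gives an operator of order
$$\max(2\deg f,\ m+2\deg g).$$
All the assertions follow. □

The weights produced in Section 3 are large, but Proposition 7 already gives new behavior for $N=4$. Take $r=1$ and $E_1=E_0=\mathbb C^2$, and identify the forms with their Gram matrices in a common basis. By (2), every element of $\mathcal S$ commutes with $h_0^{-1}h_1$.

**A first order operator.** Let $0<c<1$, and take
$$h_0=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad h_1=\begin{pmatrix}1&c\\c&z\end{pmatrix},\qquad \iota_1=\begin{pmatrix}1&-c\\0&1\end{pmatrix}.$$
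The roots are $0$ and $c^2$. With $A$ as in (3) and $\alpha>-1$, the weight is
$$W(t)=t^\alpha e^{-t}e^{At}\operatorname{diag}\big(1,\,t,\,t^{1-c^2},\,t^{2-c^2}\big)e^{A^*t}.$$

The matrix $S=\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$ is self-adjoint for both forms, and $h_0^{-1}h_1=I+cS/z$. Hence $\mathcal S=\mathbb C[S]$. So $W$ is irreducible and $\mathcal D(W)=\mathbb C[\ell]$, where $\ell$ is the following symmetric first order operator on columns:
$$\ell=\begin{pmatrix}0&t\partial+\alpha+1&-ct\partial&0\\1-\partial&0&-1&c(t\partial+1)\\0&0&c&t\partial+\alpha+2-c^2\\0&0&1-\partial&-c\end{pmatrix}.$$

**An elliptic spectral curve.** Take $\beta_0=0$, $\beta_1=-\tfrac12$ and $\iota_1=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. For $\alpha>-1$ the weight is
$$W(t)=t^\alpha e^{-t}e^{At}\operatorname{diag}\big(1,\,t,\,t^{3/2},\,t^{5/2}\big)e^{A^*t},\qquad A=\begin{pmatrix}0&0&0&0\\0&0&0&0\\1&1&0&0\\0&1&0&0\end{pmatrix}.$$

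In the basis of $E_1$ we have $h_0=\left(\begin{smallmatrix}z+1&z\\z&z\end{smallmatrix}\right)$ and $h_1=\operatorname{diag}(1,z+\tfrac12)$. The matrix
$$Y=(2z+1)h_1^{-1}h_0=\begin{pmatrix}(2z+1)(z+1)&(2z+1)z\\2z&2z\end{pmatrix}$$
is self-adjoint for both forms. Its discriminant is
$$p(z)=4z^4+20z^3+13z^2+2z+1,$$
which is squarefree, as reduction modulo $3$ shows. So $Y(z)$ is never scalar, and its commutant among matrix polynomials is $\mathbb C[z]+\mathbb C[z]Y$. Putting $y=2Y-(\operatorname{tr}Y)I$, we obtain
$$\mathcal D(W)\cong\mathbb C[z,y]/(y^2-p(z)).$$
This is the coordinate ring of a nonsingular curve of genus one. It is generated by symmetric operators of orders two and four.
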